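\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{A SHORT PROOF OF THE EXISTENCE THEOREM OF FOLD-MAPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ and $P$ be smooth manifolds with $\dim N\geq\dim P\geq2$. Ando proved that a continuous map $N\to P$ is homotopic to a fold-map whenever it is covered by a fiberwise epimorphism $TN\oplus\theta_N\to TP$, where $\theta_N$ is the trivial line bundle. We deduce this theorem from the classical homotopy principle on open manifolds by two explicit constructions. Neither surgery of singularities nor the wrinkling theorem is used.
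\end{abstract}

\section*{Introduction}

Throughout, $N$ and $P$ are smooth manifolds with $\dim N=n$, $\dim P=p$ and $n\geq p\geq2$. A smooth map $g:N\to P$ is a \textit{fold-map} if, around each point where $dg$ is not surjective, it takes the form
\[
(x_1,\ldots,x_n)\mapsto(x_1,\ldots,x_{p-1},\pm x_p^2\pm\cdots\pm x_n^2)
\]
in some coordinates. The cokernels of $dg$ then form a line bundle over the singular set. As in [S-S-S], we call $g$ \textit{tame} if this line bundle is trivial. Write $\theta_N=N\times\R$. Our purpose is to give a short proof of Ando's existence theorem [An, Theorem 0.1], in its refined form [An, Theorem 3.2].

\begin{theorem}
Let $n\geq p\geq2$. If a continuous map $f:N\to P$ is covered by a fiberwise epimorphism $h:TN\oplus\theta_N\to TP$, then $f$ is homotopic to a tame fold-map.
\end{theorem}

Conversely, every tame fold-map is covered by such an epimorphism ([Sa, Lemma 3.1]). When $TN$ and $TP$ are stably trivial, both $TN\oplus\theta_N$ and $f^*TP\oplus\theta_N$ are trivial. So we recover a result that goes back to Eliashberg ([E1], [E2]).

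\begin{corollary}
Let $n\geq p\geq2$. If $TN$ and $TP$ are stably trivial, then every homotopy class of maps $N\to P$ contains a fold-map.
\end{corollary}

The difficulty in Theorem 0.1 lies with closed $N$. Ando's proof rests on Eliashberg's homotopy principle for maps with prescribed folds [E2, Theorem 4.7], which is obtained by surgery of singularities. A long modification of $2$-jet sections is needed before that theorem applies. Another route from stable epimorphisms to fold-maps is taken by Eliashberg, Galatius and Mishachev [E-G-M, \S2]. They start from the wrinkling theorem [E-M], convert the wrinkles into pairs of folds, and treat the stabilization separately.

The only homotopy principle used here is that of Phillips and Gromov for open manifolds. It gives a fold-map near a submanifold $\Sigma\subset N$ and a submersion on $N\setminus\Sigma$. We join the two by the following theorem, whose proof is elementary.

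\begin{theorem}
Let $V$ be a closed manifold of dimension $n-1$, and let $a_t:V\times[-1,1]\to P$ $(0\leq t\leq1)$ be a path of submersions. Then there is a tame fold-map $G:V\times[-1,1]\to P$ which equals $a_0$ near $V\times\{-1\}$, equals $a_1$ near $V\times\{1\}$, and is homotopic relative to the boundary to the map $(x,s)\mapsto a_{(s+1)/2}(x,s)$.
\end{theorem}

For $n=p$ this is Po\'enaru's argument of folding back and forth along copies of $V$ ([Po]; see [G2, 2.1.3] and [Al, \S4.1]), and we follow its plan. Joining a family of germs along hypersurfaces by zigzags is also the plan of [E-M] and [F-P-T]. For $n>p$, folding along $V$ creates singularities worse than folds, unless the restriction of $a_t$ to $V$ is already a fold-map. We turn back instead along level sets of an explicit oscillating function, which meet the fibers nondegenerately by an elementary estimate (Proposition 2.1). The resulting pairs of folds resemble the double folds of [E-G-M], but I have not found this direct construction in the literature.

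Our second construction (Lemma 5.1) cancels a degree obstruction by additional folds. This idea occurs, with a different model, in the proof of [An, Theorem 0.3]. That theorem, which locates the folds in a special case, and the $2$-jet homotopy principle [An, Theorem 0.5] are neither used nor reproved here.

\S1 collects the standard facts we need. In \S2 we state Proposition 2.1 and derive Theorem 0.3 from it. In \S3 we state Proposition 3.1, which concerns only vector bundles, and prove Theorem 0.1. The two propositions are proved in \S4 and \S5.

\section{Preliminaries}

We assume $\partial P=\emptyset$, since a map can be pushed into the interior of $P$. A manifold without boundary is \textit{open} if it has no compact component. An \textit{epimorphism} to $TP$ is a continuous bundle map which is onto on each fiber. A homotopy of epimorphisms may move the underlying map. A \textit{box} is a product of intervals. We put $k=n-p+1$.

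\begin{theorem}[{[G1, 4.1.1]}; for submersions {[Ph]}]
Let $M$ be an open manifold and let $\Omega$ be an open subset of the jet space $J^r(M,P)$ which is invariant under local diffeomorphisms of $M$. Then $g\mapsto j^rg$ is a weak homotopy equivalence from the space of smooth maps with $j^rg(M)\subset\Omega$ to the space of continuous sections of $\Omega\to M$.
\end{theorem}

The two spaces carry the weak $C^\infty$ topology and the compact-open topology. For submersions of an open manifold $M$ the theorem gives:

\begin{itemize}
\item[(P1)] Every epimorphism $TM\to TP$ is homotopic to the differential of a submersion.
\item[(P2)] A path of epimorphisms joining the differentials of two submersions is homotopic, with fixed ends, to a path of differentials of submersions.
\end{itemize}

We recognize folds by the following familiar criterion.

\begin{lemma}
Let $\Theta(w,\eta)$ be a smooth function on an open subset of $\R^p\times\R^k$, with $0$ as a regular value. Suppose that $\partial_\eta^2\Theta$ is nonsingular at every point where $\Theta=0$ and $\partial_\eta\Theta=0$. Then the projection $\Theta^{-1}(0)\to\R^p$ is a fold-map. It is singular exactly at these points, and there the image of its differential is the kernel of $\partial_w\Theta$.
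\end{lemma}

\begin{proof}
The last sentence follows from the equation $d\Theta=0$ of the tangent space. At a singular point we may assume $\partial\Theta/\partial w_p\neq0$ and solve $\Theta=0$ for $w_p$. As a function of $\eta$, the solution has a critical point with Hessian $-\partial_\eta^2\Theta/(\partial\Theta/\partial w_p)$. The Morse lemma with parameters $w_1,\ldots,w_{p-1}$ gives the normal form.
\end{proof}

\section{Joining submersions by fold-maps}

The next proposition replaces arbitrary singularities inside a small box by folds.

\begin{proposition}
Let $A\subset A'$ be open boxes in $\R^p$ and let $Z$ be an open box in $\R^{n-p}$. Let $F(u,z)$ be a smooth map $A'\times Z\to\R^p$ such that

$(1)$ $F$ agrees outside a compact set with a submersion $F_0:A'\times Z\to\R^p$,

$(2)$ $\partial F/\partial u$ is nonsingular outside a compact subset of $A\times Z$.

\noindent Then $F$ agrees outside a compact subset of $A\times Z$ with a tame fold-map $A'\times Z\to\R^p$.
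\end{proposition}

The proof is given in \S4. To obtain Theorem 0.3, we change $t$ slowly while moving forward in $s$. We then return to $s=0$, over one small piece of $V$ at a time, and repeat.

\begin{proof}[Proof of Theorem 0.3]
We may assume that $a_t$ is smooth in $t$. By compactness, there are closed coordinate cubes $Q_1,\ldots,Q_m$ whose interiors cover $V$, a number $0<\varepsilon<1$, and a finite subdivision of $[0,1]$ into closed intervals, with the following property. For each $Q_j$ and each interval $J$ of the subdivision:

\begin{itemize}
\item[(a)] The sets $a_t(Q_j\times[-\varepsilon,\varepsilon])$, $t\in J$, lie in one chart of $P$ diffeomorphic to $\R^p$.
\item[(b)] We can select $p$ of the coordinates $x_1,\ldots,x_{n-1},s$ so that the corresponding partial derivatives of $a_t$ are linearly independent on $Q_j\times[-\varepsilon,\varepsilon]$ for all $t\in J$.
\end{itemize}

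Fix a partition of unity $\rho_1,\ldots,\rho_m$ with $\operatorname{supp}\rho_j\subset\Int Q_j$. We shall choose first a small $\delta$ with $0<\delta<\varepsilon/2$, and then a large integer $L$.

Take disjoint closed intervals $I_0,I_1,\ldots,I_m$ in $(0,\delta)$, in increasing order. Let $\beta_j:\R\to[0,1]$ be a smooth function rising from $0$ to $1$, with $\operatorname{supp}\beta_j'\subset\Int I_j$. For $0\leq s\leq\delta$ set
\[
\zeta(x,s)=s-\delta\sum_{j=1}^m\rho_j(x)\beta_j(s).
\]
Then $|\zeta|\leq\delta$. Moreover $\zeta=s$ near $s=0$, and $\zeta=s-\delta$ near $s=\delta$. Hence
\begin{equation}
G'(x,i\delta+s)=a_{(i+\beta_0(s))/L}\bigl(x,\zeta(x,s)\bigr)\qquad(0\leq i<L,\ 0\leq s\leq\delta)
\end{equation}
defines a smooth map on $V\times[0,L\delta]$. It extends smoothly to $V\times[-1,L\delta+1]$ by $a_0(x,s)$ for $s\leq0$ and by $a_1(x,s-L\delta)$ for $s\geq L\delta$.

We examine the $i$-th piece of (2.1) in its own coordinate $s\in[0,\delta]$. On $V\times I_0$ we have $\zeta=s$, so $G'$ is $C^1$-close to $a_{i/L}$, uniformly in $i$, when $L$ is large. We choose $L$ so that $G'$ is a submersion there. Elsewhere the index $t$ in (2.1) is locally constant, so $G'$ is a submersion wherever $\partial\zeta/\partial s\neq0$. Now $\partial\zeta/\partial s=1$ outside compact subsets of the interiors of the disjoint boxes $Q_j\times I_j$ $(1\leq j\leq m)$. It remains to treat one such box. On it we have $G'=a(x,\zeta)$, where $a=a_t$ for a fixed $t$. Choose an interval $J$ containing $t$.

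\smallskip
\textit{Case 1: $s$ is not selected in {\rm(b)}.} We have
\[
\frac{\partial G'}{\partial x_l}=\frac{\partial a}{\partial x_l}+\frac{\partial\zeta}{\partial x_l}\frac{\partial a}{\partial s},\qquad
\left|\frac{\partial\zeta}{\partial x_l}\right|\leq\delta\sum_{q=1}^m\left|\frac{\partial\rho_q}{\partial x_l}\right|.
\]
Condition (b) concerns finitely many compact sets. So we can choose $\delta$, independently of $L$, such that $G'$ is a submersion on every box of this kind.

\smallskip
\textit{Case 2: $s$ is selected in {\rm(b)}.} Denote the selected coordinates by $u$ and the others by $z$, and identify the chart in (a) with $\R^p$. For a smooth function $\beta:\R\to[0,1]$ define
\[
F_\beta(x,s)=a\Bigl(x,\ s-\delta\sum_{q<j}\rho_q(x)-\delta\rho_j(x)\beta(s)\Bigr)
\quad\text{on }\Int Q_j\times(-\delta,\delta).
\]
The last argument lies in $[-\varepsilon,\varepsilon]$. By column operations,
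\[
\det\frac{\partial F_\beta}{\partial u}=\bigl(1-\delta\rho_j(x)\beta'(s)\bigr)\det\frac{\partial a}{\partial u}.
\]
Put $F=F_{\beta_j}$. Then $F=G'$ on $\Int(Q_j\times I_j)$, and $\partial F/\partial u$ is nonsingular outside a compact subset of this open box. Next let $\beta$ rise from $0$ to $1$ with $\operatorname{supp}\beta'\subset(-\delta,\delta)$ and $\beta'<1/\delta$, and put $F_0=F_\beta$. Then $F_0$ is a submersion, and it agrees with $F$ outside a compact set. Apply Proposition 2.1 with
\[
A\times Z=\Int(Q_j\times I_j),\qquad A'\times Z=\Int Q_j\times(-\delta,\delta).
\]
It changes $G'$ on a compact subset of $\Int(Q_j\times I_j)$ so that it becomes a tame fold-map there. Since the change takes place in $\R^p$, it is realized by a linear homotopy.

\smallskip
Treating all the boxes, we obtain a tame fold-map $G$ homotopic to $G'$ relative to the boundary. Identify $[-1,L\delta+1]$ with $[-1,1]$ by a diffeomorphism which is a translation near each end. Then $G$ equals $a_0$ and $a_1$ near the two ends. The map $G'$ has the form $a_{T(x,s)}(x,S(x,s))$, and $(T,S)$ equals $((s+1)/2,s)$ on the boundary. Linear interpolation between these two pairs gives the required homotopy.
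\end{proof}

\section{Proof of Theorem 0.1}

Put $E=TN\oplus\theta_N$, and let $e=(0,1)$ be the unit section of $\theta_N$. For a subbundle $\xi\subset E$ of rank $k$, set
\[
\Sigma(\xi)=\{x\in N:\xi_x\subset T_xN\}.
\]
If $h:E\to TP$ is an epimorphism with kernel $\xi$, then $h|TN$ is surjective exactly over $N\setminus\Sigma(\xi)$.

We say that $\xi$ is in \textit{fold position} if $\Sigma=\Sigma(\xi)$ is a nonempty closed submanifold of dimension $p-1$, and if $\Sigma$ has a tubular neighborhood $U$, identified with a closed disk bundle in a Euclidean vector bundle $\nu\to\Sigma$, on which
\begin{equation}
\xi_{(c,v)}=\{(w,\langle v,w\rangle):w\in\nu_c\}\qquad(c\in\Sigma,\ v\in\nu_c).
\end{equation}
Here $w$ is regarded as a vector tangent to the fiber of $U$.

\begin{proposition}
Let $N$ be closed and connected, and let $n\geq p\geq2$. Then every subbundle of $E$ of rank $k$ is homotopic, through subbundles, to one in fold position.
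\end{proposition}

The proof is given in \S5.

\begin{proof}[Proof of Theorem 0.1]
We may assume that $N$ is connected. After attaching an open collar if necessary, we may also assume that $\partial N=\emptyset$.

Suppose first that $N$ is open. Let $\Omega\subset J^2(N,P)$ consist of the jets of rank $p$, together with the jets of rank $p-1$ whose intrinsic Hessian, from the kernel to the cokernel, is definite. This set is open and invariant. A map with $2$-jets in $\Omega$ is a fold-map by the Morse lemma with parameters, and it is tame because the Hessian orients the cokernel. As in [An], use Riemannian metrics to split $2$-jets into linear and quadratic parts. Take $h|TN$ as the linear part and $w\mapsto|w|^2h(e)$ as the quadratic part. Where $h|TN$ is not onto, $h(e)$ spans its cokernel. So this is a section of $\Omega$ covering $f$, and Theorem 1.1 completes the proof in this case.

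Now let $N$ be closed. Homotopic subbundles of $E$ have isomorphic quotients. By Proposition 3.1 we may therefore assume that $\xi=\ker h$ is in fold position. Define
\[
q:U\to\Sigma\times\R,\qquad q(c,v)=(c,-|v|^2/2).
\]
This is a tame fold-map with singular set $\Sigma$. Extend $dq$ to an epimorphism $\widetilde q:E|_U\to T(\Sigma\times\R)$ by sending $e$ to the unit vector of $\R$. By (3.1), $\ker\widetilde q=\xi$.

Over $\Sigma$ we can thus write $h=\varphi\circ\widetilde q$, where $\varphi:T(\Sigma\times\R)|_{\Sigma\times0}\to TP$ is a fiberwise isomorphism. Extend $\varphi$ over $\Sigma\times\R$ by translation. By (P1) it is homotopic to $d\iota$ for a local diffeomorphism $\iota:\Sigma\times\R\to P$. So $h$ and $d\iota\circ\widetilde q$ are homotopic over $\Sigma$, and hence over $U$, through epimorphisms with kernel $\xi$. Such epimorphisms are the sections of a fiber bundle over $N$, so the homotopy extends over $N$. Changing $f$ within its homotopy class, we may now assume that
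\[
f=\iota\circ q\quad\text{and}\quad h|TN=df\quad\text{on }U,
\]
while $h|TN$ is an epimorphism over $N\setminus\Sigma$.

Since $N$ is connected and $\Sigma\neq\emptyset$, the manifold $N\setminus\Sigma$ is open. By (P1) there is a homotopy of epimorphisms over $N\setminus\Sigma$ from $h|TN$ to the differential of a submersion $f_1$. Let $f_t$ be the underlying maps, with $f_0=f$. Write $\Int U\setminus\Sigma=V\times\R$, where $V$ is the sphere bundle of $\nu$ and the negative end is at $\Sigma$. By (P2), the path $f_t|V\times\R$ is homotopic with fixed ends to a path of submersions $a_t$.

Theorem 0.3 gives a tame fold-map $G$ on the collar $V\times[-1,1]$. Define $g$ to be $f$ on the side of the collar containing $\Sigma$, to be $G$ on the collar, and to be $f_1$ on the other side. Then $g$ is a tame fold-map.

Finally, let $\omega:N\to[0,1]$ equal $0$, $(s+1)/2$ and $1$ on these three regions respectively. On the collar, $g$ is homotopic relative to the boundary to $y\mapsto a_{\omega(y)}(y)$, and hence to $y\mapsto f_{\omega(y)}(y)$. Thus $g$ is homotopic on $N$ to $y\mapsto f_{\omega(y)}(y)$. Scaling $\omega$ to $0$ deforms this map to $f$.
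\end{proof}

\section{Proof of Proposition 2.1}

We follow $F$ inward to a hypersurface surrounding its singular set, turn back, go outward until $F=F_0$, turn again, and fill in with $F_0$. The two turning hypersurfaces will be level sets of one function $\Psi$, chosen so that the turns create only folds.

Reparametrizing each of the $n$ coordinates separately, we may assume that
\begin{itemize}
\item $A'=\R^p$, $Z=\R^{n-p}$ and $A\supset\{|u|^2\leq n+1\}$,
\item $\partial F/\partial u$ is nonsingular outside $(-1,1)^n$,
\item $F=F_0$ outside $\{|u|\leq R\}\times[-1,1]^{n-p}$ for some $R>0$.
\end{itemize}
Put $r_*=R^2+n+1$ and $K=[-r_*-1,r_*+1]^n\setminus(-1,1)^n$. Near each point of $K$, the pair $(w,z)$ with $w=F(u,z)$ is a coordinate system. Let $\partial_z$ denote differentiation with $w$ fixed. Since $K$ is compact, there is a number $b$ which bounds on $K$ both the norm of $\partial_z(|u|^2)$ and the operator norm of $\partial_z^2(|u|^2)$.

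Take an integer $\lambda>2b+2$. Let $\mu:\R\to\R$ be a smooth function with
\[
\mu(s)=\sin^2(\pi\lambda s)\quad\text{for }|s|\leq1,\qquad\mu''(s)\geq\lambda\quad\text{for }|s|\geq1.
\]
It exists because $\sin^2(\pi\lambda s)$ has second derivative $2\pi^2\lambda^2$ at $\pm1$. We have $|\mu'|+|\mu''|\geq\lambda$ everywhere. Since $\mu(\pm1)=\mu'(\pm1)=0$, we also have $\mu(s)\geq(|s|-1)^2$ and $\mu'(s)\neq0$ for $|s|>1$. Define
\[
\Psi(u,z)=|u|^2+\sum_{i=1}^{n-p}\mu(z_i).
\]

\begin{lemma}
The function $\Psi$ is proper and has the following properties.

$(1)$ On $\{\Psi>n\}$, $d\Psi\neq0$ and $\partial F/\partial u$ is nonsingular.

$(2)$ On $\{\Psi>r_*-1\}$, $F=F_0$.

$(3)$ If $n<\Psi\leq r_*$ and $\partial_z\Psi=0$ at a point, then $\partial_z^2\Psi$ is nonsingular there.
\end{lemma}

\begin{proof}
Properness follows from the growth of $\mu$. The cube $[-1,1]^n$ contains all critical points of $\Psi$, and $\Psi\leq n$ on it. This gives (1). On $\{|u|\leq R\}\times[-1,1]^{n-p}$ we have $\Psi\leq r_*-1$, which gives (2).

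A point as in (3) lies in $K$. The equation $\partial_z\Psi=0$ gives $|\mu'(z_i)|\leq b$, and so $|\mu''(z_i)|\geq\lambda-b>b$ for every $i$. Thus $\partial_z^2\Psi$ is the sum of a diagonal matrix whose diagonal entries exceed $b$ in absolute value and a matrix of norm at most $b$. Such a sum is nonsingular.
\end{proof}

\begin{proof}[Proof of Proposition 2.1]
By Lemma 4.1 (1), the flow of $\nabla\Psi/|\nabla\Psi|^2$ identifies $\{\Psi>n\}$ with a product $Y\times(n,\infty)$ on which $\Psi(y,r)=r$. Choose a smooth function $\gamma:(n,\infty)\to(n,\infty)$ such that
\begin{itemize}
\item $\gamma(r)=r$ for $r$ near $n$ and for $r\geq n+1$,
\item $\gamma$ has exactly two critical points $r_1<r_2$, both nondegenerate, and $\gamma(r_1)=r_*$.
\end{itemize}
In particular $n<\gamma(r_2)<r_*$. Define $\kappa:\R^n\to\R^n$ to be the identity on $\{\Psi\leq n\}$ and $\kappa(y,r)=(y,\gamma(r))$ elsewhere. Set
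\[
G=\begin{cases}F_0\circ\kappa&\text{on }\{\Psi\leq r_1\},\\ F\circ\kappa&\text{on }\{\Psi\geq r_1\}.\end{cases}
\]
The two expressions agree near $\{\Psi=r_1\}$ by Lemma 4.1 (2), so $G$ is smooth. It equals $F$ outside the compact set $\{\Psi\leq n+1\}\subset A\times Z$. Away from the levels $\{\Psi=r_1\}$ and $\{\Psi=r_2\}$, the map $\kappa$ is a local diffeomorphism. Since $F_0$ is a submersion everywhere and $F$ is one on $\{\Psi>n\}$, the map $G$ is a submersion away from these two levels.

Near $\{\Psi=r_i\}$ we have $G=F\circ\kappa$. Write $\gamma=\gamma(r_i)\pm\sigma^2$, where $\sigma$ is a coordinate on $\R$ centered at $r_i$. Then $(\kappa,\sigma\circ\Psi)$ maps a neighborhood of this level diffeomorphically onto an open part of the hypersurface
\[
\Theta:=\Psi\mp\sigma^2-\gamma(r_i)=0\qquad\text{in }\R^n\times\R.
\]
In the local coordinates $(w,z,\sigma)$, the map $G$ becomes the projection of this hypersurface to $w$. Put $\eta=(z,\sigma)$. Where $\Theta=0$ and $\partial_\eta\Theta=0$, we have $\sigma=0$, $\Psi=\gamma(r_i)$ and $\partial_z\Psi=0$. There $\partial_\eta^2\Theta=\partial_z^2\Psi\oplus(\mp2)$ is nonsingular by Lemma 4.1 (3). So $G$ is a fold-map by Lemma 1.2. The nonzero covector $\partial_w\Psi$ depends continuously on the singular point and annihilates the image of $dG$. Hence $G$ is tame.
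\end{proof}

\section{Proof of Proposition 3.1}

Call a vector $(w,\tau)\in E$ \textit{positive} if $\tau>0$. If $\xi_x$ contains a positive vector, then $x\notin\Sigma(\xi)$. In each fiber of $E$, the pair formed by the nonzero vectors and the positive vectors is homotopy equivalent to $(S^n,\text{point})$.

A nowhere zero section of $TD^n\oplus\theta_{D^n}$ which is positive on $\partial D^n$ therefore has a \textit{degree}. By Hopf's theorem, the degree classifies such sections up to homotopy. It counts the points where the section is a negative multiple of $e$, each with the local index of the $TD^n$ component. The following model is the only place where $p\geq2$ is needed.

\begin{lemma}
For every integer $d$ there is a rank $k$ subbundle $\xi_d\subset TD^n\oplus\theta_{D^n}$ in fold position, with $\Sigma(\xi_d)\subset\Int D^n$, which has a nowhere zero section $X_d$ that is positive on $\partial D^n$ and of degree $d$.
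\end{lemma}

\begin{proof}
Use coordinates $(y,z)\in\R^p\times\R^{n-p}$ on the unit disk $D^n$. There is a nonempty compact smooth domain $\Delta\subset\{|y|<1/2\}$ in $\R^p$ with Euler characteristic $d$. Indeed, since $p\geq2$, we can take a disjoint union of disks $(\chi=1)$ and thickened figure eights $(\chi=-1)$. Choose a smooth function $\phi:\R^p\to(-1/4,\infty)$ which is negative on $\Int\Delta$, positive outside $\Delta$, equal to the signed distance near $\partial\Delta$, and Morse on $\Delta$.

Let $\xi_d$ be spanned by the following sections of $\R^p\oplus\R^{n-p}\oplus\R$:
\[
W_0=(\nabla\phi(y),\,0,\,\phi(y)),\qquad W_i=(0,\,\mathbf e_i,\,z_i)\quad(1\leq i\leq n-p).
\]
They are linearly independent, because $\phi$ and $\nabla\phi$ have no common zero. Their last components vanish simultaneously exactly on $\partial\Delta\times0$. Near this set, $v=(\phi(y),z)$ is a fiber coordinate of a tubular neighborhood, with coordinate fields $(\nabla\phi,0)$ and $(0,\mathbf e_i)$. So (3.1) holds, and $\xi_d$ is in fold position.

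The section
\[
X_d=W_0+\sum_i z_iW_i=(\nabla\phi(y),\,z,\,\phi(y)+|z|^2)
\]
is nowhere zero. It is positive on $\partial D^n$, since $\phi(y)+|z|^2\leq0$ forces $|y|<1/2$ and $|z|<1/2$. It is a negative multiple of $e$ exactly at the points $(y,0)$ where $y$ is a critical point of $\phi|\Delta$. The local index there is $(-1)^{\operatorname{ind}y}$. By Morse theory the degree is $\chi(\Delta)=d$.
\end{proof}

\begin{proof}[Proof of Proposition 3.1]
We may assume that the given subbundle $\xi$ is smooth. We deform it in three steps.

\smallskip
\textit{Step 1.} Choose a section $X$ of $\xi$ transverse to the zero section. Its zero set $\Sigma_0$ is a closed submanifold of dimension $p-1$, possibly empty. Put $\nu=\xi|_{\Sigma_0}$, with a Euclidean metric. Near $\Sigma_0$, identify $\xi$ with the pullback of $\nu$ under a tubular projection. Then $X$ becomes a map to the total space of $\nu$. By transversality it identifies a neighborhood $U_0$ of $\Sigma_0$ with a disk bundle in $\nu$, and under this identification $X(c,v)=v$.

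Over $U_0$ there are now two monomorphisms $\xi\to E$, namely the inclusion and $w\mapsto(w,\langle v,w\rangle)$. The space of injective linear maps $\R^k\to\R^{n+1}$ is $(p-1)$-connected, and $U_0$ deformation retracts to the $(p-1)$-manifold $\Sigma_0$. So the two monomorphisms are homotopic. Extend the homotopy over $N$, and replace $\xi$ and $X$ by their final images.

Now (3.1) holds on $U_0$, and $X=(v,|v|^2)$ there. On the compact manifold $M=N\setminus\Int U_0$, the section $X$ is nowhere zero, and it is positive on $\partial M$. The remaining deformations take place on $M$, relative to $\partial M$.

\smallskip
\textit{Step 2.} Triangulate $M$. Since $S^n$ is $(n-1)$-connected, we can deform $X$ through nowhere zero sections until it is positive on the $(n-1)$-skeleton. It is then positive outside the interiors of finitely many disjoint smooth disks $D\subset\Int M$, one in each $n$-simplex. Identify each $D$ with $D^n$, and let $d$ be the degree of $X|D$. By Hopf's theorem we can deform $X$ further so that $X|D=X_d$, keeping it positive outside the disks. By the covering homotopy property, these deformations of $X$ are accompanied by a deformation of $\xi$ which keeps $X$ inside $\xi$.

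\smallskip
\textit{Step 3.} The $k$-planes in $E_x$ containing $X(x)$ form a fiber bundle over $M$. Its fiber is the Grassmannian of $(k-1)$-planes in $\R^n$, which is connected. Over a disk $D$, the two sections $\xi$ and $\xi_d$ of this bundle are therefore homotopic. Extending these homotopies over $M$, we achieve $\xi=\xi_d$ on each disk, with $X$ still a section of $\xi$.

\smallskip
Outside $U_0$ and the disks, $\xi$ contains the positive vector $X$. Hence $\Sigma(\xi)$ is the union of $\Sigma_0$ and the nonempty sets $\Sigma(\xi_d)$, and (3.1) holds near each of them. Thus $\xi$ is in fold position.
\end{proof}

\end{document}
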